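\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\fk}{{\mathfrak{k}}}

\begin{document}

\title[A Laman theorem for arbitrary surfaces]{A Laman theorem for frameworks on an arbitrary connected surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05B35, 53A05.\\
Key words and phrases: bar-joint framework, framework on a surface, ellipsoid, tight graph}

\begin{abstract}
Let $\M$ be a connected smooth surface in $\bR^3$ which is tangent to exactly $k$ independent infinitesimal rigid motions. It is shown that a simple graph with at least two vertices admits an isostatic bar-joint framework on $\M$ if and only if it is $(2,k)$-tight and contains no copy of $K_5$. This completes the classification begun by Nixon, Owen and Power and settles the open case of the ellipsoid. Corresponding characterisations are obtained for analytic surfaces in $\bR^d$ and for frameworks with short geodesic bars.
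\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework $(G,p)$ in $\bR^d$ consists of a finite simple graph $G=(V,E)$ and a point $p_v$ for each vertex $v$. An \textit{infinitesimal flex}, or simply a \textit{flex}, is a choice of velocities $u_v$ such that $\langle p_v-p_w,u_v-u_w\rangle=0$ for every edge $vw$. The framework is \textit{independent} if these linear equations are independent, and it is \textit{isostatic} if in addition every flex comes from an infinitesimal rigid motion.

A graph is \textit{$(2,k)$-sparse} if $|E'|\leq 2|V'|-k$ for each subgraph $(V',E')$ having an edge, and \textit{$(2,k)$-tight} if also $|E|=2|V|-k$. The model for our results is the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}.

\begin{thm}\label{t:laman}
A generic framework in $\bR^2$ with at least two vertices is independent if and only if its graph is $(2,3)$-sparse, and isostatic if and only if its graph is $(2,3)$-tight.
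\end{thm}

Suppose now that the points are confined to a surface $\M\subseteq\bR^3$. The same definitions apply, with velocities and infinitesimal rigid motions required to be tangent to $\M$. The dimension $k\in\{0,1,2,3\}$ of the space of infinitesimal rigid motions which are everywhere tangent to $\M$ is the \textit{type} of $\M$. Nixon, Owen and Power \cite{NOP} proved that the $(2,2)$-tight graphs play the role of Laman's graphs for the circular cylinder. They conjectured, at the end of their Section 3, that a similar count governs every reasonable surface, and in \cite{NOP2} they confirmed this for irreducible algebraic surfaces of type $1$.

Most surfaces have type $0$, and here the problem has remained open, even for the ellipsoid. See Jackson, McCourt and Nixon \cite{JMN}. There are two new features. The graph $K_5$ is $(2,0)$-tight but dependent in $\bR^3$, so it must be excluded. More seriously, a $(2,0)$-tight graph can be $4$-regular, in which case it has no inverse Henneberg move. The closest earlier result is due to Cruickshank, Guler, Jackson and Nixon \cite{CGJN}. They showed that the $K_5$-free $(2,0)$-tight graphs are the right class when each vertex is constrained to a generic plane, chosen independently of its position. This identifies the graphs which are isostatic on \textit{some} surface of type $0$. Deniz, Guler and Nixon \cite{DGN} have recently suggested that the same answer holds for the ellipsoid.

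Our main result, Theorem \ref{t:main}, treats all connected surfaces at once.

\smallskip
\textit{A simple graph with at least two vertices admits an isostatic framework on a given connected smooth surface of type $k$ in $\bR^3$ if and only if it is $(2,k)$-tight and contains no $K_5$. If the surface is analytic then every regular framework of such a graph is isostatic.}
\smallskip

In the analytic case the proof makes no use of the ambient space. Theorem \ref{t:kernel} gives the characterisation for any analytic two-point function which resembles a squared distance near the diagonal. It therefore applies to surfaces in $\bR^d$ for every $d$, and locally to the geodesic frameworks studied by Adrian-Himmelmann \cite{AH}. In each setting $K_5$ is the only possible obstruction beyond the count.

We argue with a smallest flexible circuit and need no inductive construction of the tight graphs. Section \ref{sec:graphs} contains the graph theory and Section \ref{sec:surfaces} the analytic setting. In Section \ref{sec:additions} we show that velocities at three generic points which can be extended to a fourth point, wherever it is placed, come from a rigid motion. In Section \ref{sec:circuits} this reduces the problem to $4$-regular graphs, which are also the critical case in \cite{CGJN}. Moving two nonadjacent vertices then produces two mutually incident families of lines in projective $3$-space. Their geometry allows us to replace one vertex by a copy of the other, in the manner of Zykov symmetrisation \cite{Zyk}. Only $K_{4,4}$ and the octahedron survive, and these are treated separately. The characterisations, and the passage from analytic to smooth surfaces, are in Section \ref{sec:char}.

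\section{Graph Theory}\label{sec:graphs}

In this section $G=(V,E)$ is a connected $4$-regular simple graph with $n\geq6$ vertices. In particular $G$ contains no $K_5$. Write $N(v)$ for the set of neighbours of $v$. For $T\subseteq V$ let $i(T)$ be the number of edges inside $T$ and $\delta(T)$ the number leaving $T$. Then $i(T)=2|T|-\delta(T)/2$, so $\delta(T)$ is even and
\begin{equation}\label{e:cut}
\delta(T)\geq2,\qquad i(T)\leq 2|T|-1\qquad(\emptyset\neq T\neq V).
\end{equation}
If $\delta(T)=2$ then the edges leaving $T$ form a \textit{$2$-edge-cut}.

For an edge $va$ let $G/va$ be the simple graph obtained by deleting $v$ and joining $a$ to the other neighbours of $v$. A component $Q$ of $G-v-a$ which is isomorphic to $K_4$ is said to \textit{block} $va$.

\begin{lem}\label{l:contract}
Let $va$ be an edge of $G$.
\begin{enumerate}
\item[(i)] Deleting any vertex of $G/va$ leaves a $(2,0)$-sparse graph. If $va$ lies in exactly one triangle then $G/va$ is $(2,0)$-tight.
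\item[(ii)] At most one $Q$ blocks $va$, and both $v$ and $a$ have neighbours in it. Any $K_5$ in $G/va$ consists of $a$ and such a $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
A set $T$ containing $a$ spans at most $i(T\cup\{v\})-1$ edges of $G/va$. By \eqref{e:cut} this is at most $2|T|$ unless $T=V\setminus\{v\}$. If $va$ lies in exactly one triangle then $G/va$ has $2n-2$ edges. This gives (i).

A blocking $K_4$ sends four edges to $\{v,a\}$, while $v$ and $a$ each send only three edges to $G-v-a$. Finally, a $K_5$ in $G/va$ contains $a$, and its other vertices form a $K_4$ in $G$ with all their fourth neighbours in $\{v,a\}$.
\end{proof}

For nonadjacent vertices $v,w$ let $G_{w\to v}$ be obtained by deleting $w$ and adding a vertex $v'$ joined to $N(v)$.

\begin{lem}\label{l:clone}
The graph $G_{w\to v}$ has $n$ vertices, $2n$ edges and no $K_5$. It is $4$-regular only if $N(w)=N(v)$. It is $(2,0)$-sparse unless some $2$-edge-cut separates $w$ from $\{v\}\cup N(v)$.
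\end{lem}

\begin{proof}
The first two assertions are immediate, since $v$ and $v'$ are not adjacent. A set violating sparsity has the form $T\cup\{v'\}$, where $v\in T$, $w\notin T$ and $i(T)+|N(v)\cap T|\geq2|T|+3$. By \eqref{e:cut} this forces $\delta(T)=2$ and $N(v)\subseteq T$.
\end{proof}

The hypotheses of the next proposition will be verified in Section \ref{sec:circuits} for a smallest flexible circuit.

\begin{prop}\label{p:twographs}
Suppose that $G$ has the following properties.
\begin{enumerate}
\item[(a)] Every edge which lies in exactly one triangle is blocked.
\item[(b)] Let $va$ lie in no triangle and let $w\neq v$ be a neighbour of $a$, belonging to the blocking $K_4$ if $va$ is blocked. Then $N(w)=N(v)$ or $aw$ lies in a $2$-edge-cut.
\end{enumerate}
Then $G$ is $K_{4,4}$ or the octahedron $K_{2,2,2}$.
\end{prop}

\begin{proof}
We first show that no edge is blocked. Suppose that $Q$, with vertices $q_1,\dots,q_4$, blocks $va$. By symmetry we may assume that $a$ has two or three neighbours in $Q$. If these are $q_1,q_2$ then $aq_1$ lies in exactly one triangle. By (a) and Lemma \ref{l:contract} the component of $G-a-q_1$ containing $q_2,q_3,q_4$ is complete. But it contains $v$, which is not adjacent to $q_2$. If the neighbours are $q_1,q_2,q_3$ then $va$ lies in no triangle. Now $w=q_1$ contradicts (b), since $q_2\in N(w)\setminus N(v)$ and $aw$ lies in two triangles. Thus no edge is blocked, and so no edge lies in exactly one triangle.

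Next we show that there is no $2$-edge-cut. Otherwise let $T$ be minimal with $\delta(T)=2$. No set $S$ with $\delta(S)=2$ separates two vertices of $T$. Indeed, passing to the complement of $S$ if necessary we would have $S\cup T\neq V$, and then $\delta(S\cap T)+\delta(S\cup T)\leq\delta(S)+\delta(T)$ would give $\delta(S\cap T)=2$, contrary to minimality. Let $va$ be an edge with $a\in T$ and $v\notin T$. It lies in at most one triangle, and hence in none. By (b), a neighbour $w\in T$ of $a$ has $N(w)=N(v)$. This gives four edge-disjoint paths across the cut, which is impossible.

If some edge $va$ lies in no triangle then (b) now shows that all four neighbours of $a$ have the same neighbours, and $G=K_{4,4}$. Otherwise every edge lies in at least two triangles. The neighbours of a vertex $v$ then carry a cycle $a_1a_2a_3a_4$, and we may assume that $a_1a_3\notin E$. Let $w$ be the fourth neighbour of $a_1$. The triangles on $a_1w$ show that $w$ is adjacent to $a_2$ and $a_4$, and those on $a_2w$ show that $w$ is adjacent to $a_3$. Thus $G$ is the octahedron.
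\end{proof}

\section{Frameworks on Analytic Surfaces}\label{sec:surfaces}

In Sections \ref{sec:surfaces} to \ref{sec:circuits}, $\M$ is a connected real-analytic manifold of dimension two.

We say that a statement holds for \textit{generic} points of $\M^n$ if it holds outside a set of measure zero, and we call a set of positive measure \textit{large}. An analytic function which vanishes on a large set vanishes identically. Hence a matrix of analytic functions has its maximal rank at generic points. By Fubini's theorem the entries of a generic tuple may be chosen one after another, in any order. We use these facts freely.

\subsection{Distance Kernels}

\begin{defn}\label{d:kernel}
A \emph{distance kernel} on $\M$ is a symmetric analytic function $f:\M\times\M\to\bR$ for which there is a Riemannian metric $g$ such that, in local coordinates,
\[
f(x,y)=\tfrac12\,g_y(x-y,x-y)+O(|x-y|^3).
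\]
\end{defn}

Fix such a kernel and let $\alpha(x,y)\in T_x^*\M$ be the differential of $f(\cdot,y)$ at $x$. Then
\begin{equation}\label{e:alpha}
\alpha(x,y)=g_y(x-y,\cdot)+O(|x-y|^2).
\end{equation}
It follows that, for every $x$ and for generic $y,z$, the covectors $\alpha(x,y)$ and $\alpha(x,z)$ are independent and the derivative of $\alpha(x,\cdot)$ at $y$ is invertible.

For $p\in\M^V$ and velocities $u_v\in T_{p_v}\M$ put
\[
r_{vw}(u)=\alpha(p_v,p_w)u_v+\alpha(p_w,p_v)u_w.
\]
The functionals $r_{vw}$, $vw\in E$, are the rows of the \textit{rigidity matrix} of $(G,p)$, and the vectors in its kernel are the \textit{flexes}. The graph $G$ is \textit{independent} if the rows are independent for generic $p$, or equivalently for some $p$.

Let $\fk$ be the space of analytic vector fields $X$ on $\M$ such that
\begin{equation}\label{e:killing}
\alpha(x,y)X(x)+\alpha(y,x)X(y)=0\quad\mbox{for all }x,y.
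\end{equation}
The \textit{type} of $f$ is $k=\dim\fk$. We write $\fk(x)=\{X(x):X\in\fk\}$.

The main example is $f=\frac12|x-y|^2$ on a surface in $\bR^d$. Here $\fk$ consists of the restrictions of the infinitesimal rigid motions tangent to $\M$. (Subtract from $X\in\fk$ the infinitesimal rigid motion of the affine hull of $\M$ which agrees with it on an affine basis chosen in $\M$. The difference is zero by \eqref{e:killing}.) For $d=3$ restriction to $\M$ is injective, so $k$ is the type of the surface. A second example is half the squared geodesic distance on a small convex disc in an analytic Riemannian surface. Here $\fk$ consists of the Killing fields of the disc.

\begin{lem}\label{l:killing}
(i) A vector field $Y$ which satisfies \eqref{e:killing} on a nonempty open set $D$ extends to a member of $\fk$.

(ii) A member of $\fk$ is determined by its values at two generic points, and $k\leq3$. If $k\leq2$ then one generic point suffices.
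\end{lem}

\begin{proof}
(i) For $x\in\M$ consider the equations $\alpha(x,y)\xi=-\alpha(y,x)Y(y)$, $y\in D$. Their coefficients have rank $2$. The $3$ by $3$ minors of the augmented system are analytic in $x$ and vanish on $D$, and hence everywhere. So there is a unique solution $\xi=X(x)$, which is analytic and extends $Y$. Equation \eqref{e:killing} follows by analytic continuation.

(ii) If $X(a)=X(b)=0$ then $\alpha(x,a)$ and $\alpha(x,b)$ annihilate $X(x)$ for all $x$, and so $X=0$. Since $(X(a),X(b))$ satisfies a nontrivial linear equation, $k\leq3$. Suppose that $k\leq2$ and that evaluation at a generic point $a$ annihilates some $X_a\neq0$. For generic $x$ the space $\fk(x)$ then has dimension at most one, and so is spanned by $X_a(x)\neq0$. Thus $\alpha(x,a)$ annihilates the line $\fk(x)$. This is impossible when $x$ is fixed and $a$ varies.
\end{proof}

By part (i), replacing $\M$ by a connected open subset changes neither the type nor the independent graphs. We may therefore assume that $\M$ is a small coordinate disc.

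\subsection{Geodesic Kernels}
Let $\rho$ be the geodesic distance for $g$, and put $h(x,y)=|\alpha(x,y)|_g^2$. We call $f$ \textit{geodesic} if $dh\wedge df=0$ on $\M\times\M$. The name is explained by the next lemma.

\begin{lem}\label{l:geodesic}
If $f$ is geodesic then, on a sufficiently small geodesically convex disc, $f=\phi\circ\rho$ for a function $\phi$ with $\phi'(r)>0$ for $r>0$.
\end{lem}

\begin{proof}
Let $F=f(\cdot,y)$, on a ball about $y$ whose radius is small and locally independent of $y$. By \eqref{e:alpha}, $F$ increases radially and its descending gradient lines converge to $y$. By hypothesis $\nabla_{\nabla F}\nabla F=\frac12\nabla|\nabla F|^2$ is parallel to $\nabla F$. The gradient lines are therefore geodesics, and so they are the radii of the ball. By Gauss's lemma $f(x,y)=\phi(y,\rho(x,y))$ for some $\phi$. The symmetry of $f$ gives $\phi(x,r)=\phi(y,r)$ whenever $\rho(x,y)=r$. Two sufficiently close points are both at distance $r$ from some third point, so $\phi(y,r)$ does not depend on $y$.
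\end{proof}

When $f$ is geodesic we take $\M$ to be such a disc. Two consequences will be needed.
\begin{enumerate}
\item[(G1)] For three distinct points on a geodesic, the three rows of the triangle satisfy a linear relation with nonzero coefficients.
\item[(G2)] If $g$ has constant curvature on a nonempty open set then $k=3$.
\end{enumerate}
For (G1), note that if $z$ lies between $x$ and $y$ then $\rho(x,z)+\rho(z,y)-\rho(x,y)$ is at a minimum and so has zero differential. For (G2), apply Lemma \ref{l:killing}(i) to the local Killing fields of $g$.

\section{Vertex Additions on Constrained Frameworks}\label{sec:additions}

Let $u=(u_1,\dots,u_m)$ be velocities at $p_1,\dots,p_m$. We say that $u$ \textit{extends to} $x\in\M$ if some $\xi\in T_x\M$ satisfies
\begin{equation}\label{e:extend}
\alpha(x,p_i)\xi+\alpha(p_i,x)u_i=0,\qquad1\leq i\leq m.
\end{equation}
We examine this condition as $x$ varies. For free frameworks in $\bR^3$ a related point of view was taken by Cruickshank \cite{Cru}.

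\subsection{Colliding Points}
The first lemma is in the spirit of the convergence argument used for the Henneberg $2$ move in \cite{NOP2}. Let $0\neq\eta\in T_{p_1}\M$. We say that $x_j$ \textit{approaches $p_1$ across $\eta$} if $x_j=p_1+\epsilon_jt_j$, where $0\neq\epsilon_j\to0$ and $t_j$ tends to a nonzero vector $t$ orthogonal to $\eta$. Such a sequence can be chosen to avoid any set of measure zero.

\begin{lem}\label{l:collision}
Let $p_1,\dots,p_m$ be generic, with $m\geq3$, and let $x_j$ approach $p_1$ across $\eta$. If $u^j$ extends to $x_j$ and $u^j\to u$ then, for some $c\in\bR$,
\[
r_{1i}(u)=c\,\alpha(p_1,p_i)\eta,\qquad2\leq i\leq m.
\]
\end{lem}

\begin{proof}
The equations \eqref{e:extend} for $i=2,3$ show that the velocities at $x_j$ converge, say to $\xi$. Dividing the first equation by $\epsilon_j$ and using \eqref{e:alpha} gives $g(t,\xi-u_1)=0$. Thus $\xi=u_1-c\eta$ for some $c$. Now take limits in the other equations.
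\end{proof}

\subsection{Suspensions}\label{ss:susp}
Fix generic points $a,b$ and let $U_{ab}=T_a\M\oplus T_b\M$. Let $\Omega$ be the open set, of full measure, on which $\alpha(x,a)$ and $\alpha(x,b)$ are independent. Each $u\in U_{ab}$ extends to each $x\in\Omega$ with a unique velocity $Y_u(x)$. The map $u\mapsto Y_u$ is linear and injective. Define $s(x,y)=s(y,x)\in U_{ab}^*$ by
\[
s(x,y)u=\alpha(x,y)Y_u(x)+\alpha(y,x)Y_u(y).
\]
The entries of $s$ are quotients of analytic functions on $\M\times\M$, so an identity for $s$ on a large set holds on all of $\Omega\times\Omega$. The \textit{suspension} of a graph $H$ is formed by joining two new vertices, placed at $a$ and $b$, to every vertex of $H$. Its rows are independent if and only if the functionals $s(p_v,p_w)$, $vw\in E(H)$, are independent.

Let $q_x(u)$ be the symmetric bilinear form on $T_x\M$ given by the Lie derivative of $g$ along $Y_u$. Let $\Gamma(x,a,b)$ be the Gram matrix of $\alpha(x,a)$ and $\alpha(x,b)$. Its diagonal entries are $h(x,a)$ and $h(x,b)$.

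\begin{lem}\label{l:second}
Let $x\in\Omega$ and $u\in U_{ab}$.
\begin{enumerate}
\item[(i)] $s(x,x+\epsilon t)u=\frac12\epsilon^2q_x(u)(t,t)+O(\epsilon^3)$.
\item[(ii)] The derivative of $\Gamma$ along $(Y_u(x),u_a,u_b)$ is the matrix of $-q_x(u)$ in the basis formed by the gradients of $f(\cdot,a)$ and $f(\cdot,b)$ at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_\tau$ be the local flow of $Y_u$. Part (i) follows on differentiating
\[
f(\Phi_\tau y,\Phi_\tau x)=\tfrac12(\Phi_\tau^*g)_x(y-x,y-x)+O(|y-x|^3)
\]
at $\tau=0$. By the definition of $Y_u$, the function $f(\Phi_\tau y,a+\tau u_a)$ is stationary at $\tau=0$ for all $y$ near $x$. Hence so is the pull-back of $\alpha(\Phi_\tau x,a+\tau u_a)$ by $\Phi_\tau$, and similarly for $b$. The matrix $\Gamma$ at time $\tau$ is the Gram matrix of these two pull-backs for the metric $\Phi_\tau^*g$. The inverse of this metric has derivative $-g^{-1}q_x(u)g^{-1}$, and (ii) follows.
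\end{proof}

\subsection{Vertices of Degree Three}
The next proposition is easy for surfaces in $\bR^3$. For geodesic distance it is akin to the classical question, going back to Christoffel \cite{Chr}, of when a geodesic triangle can move without changing its sides and angles. We use Beltrami's theorem \cite{Bel}: a connected Riemannian surface has constant curvature if it has a local diffeomorphism to the projective plane which takes geodesics into lines.

\begin{prop}\label{p:three}
Let $a,b,c$ be generic. If the velocities $(u_a,u_b,u_c)$ extend to every point of a large set then they are the values of a member of $\fk$.
\end{prop}

\begin{proof}
For $x\in\Omega$, extension to $x$ is the vanishing of a $3$ by $3$ determinant which is linear in $u$ and analytic in $a,b,c,x$. The velocities in question therefore extend to generic $x$. They form a vector space $J(a,b,c)$, whose dimension has a constant value $m\geq k$ for generic triples. Suppose that $m>k$.

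Let $u\in J(a,b,c)$. Lemma \ref{l:collision}, with $\eta\in\ker\alpha(a,b)$, gives $r_{ab}(u)=0$. By symmetry $u$ is a flex of the triangle, so $m\leq3$ and $k\leq2$. Moreover $s(c,y)$ annihilates $(u_a,u_b)$ for all $y\in\Omega$. By Lemma \ref{l:second}, $q_c(u_a,u_b)=0$ and $h(c,a)$ is stationary along $u$. By symmetry again,
\begin{equation}\label{e:h}
dh_{(a,b)}(u_a,u_b)=0.
\end{equation}

Now fix $a,b$ and let $F\subseteq U_{ab}$ be the three-dimensional kernel of $r_{ab}=df_{(a,b)}$. For generic $x$ the space $J(a,b,x)$ is identified with
\[
J_x=\{u\in F:s(x,y)u=0\mbox{ for all }y\in\Omega\}.
\]
If $s(x,y)u=0$ for a large set of pairs then $Y_u$ extends to a member of $\fk$, by Lemma \ref{l:killing}(i). So no subspace of $F$ of dimension greater than $k$ is annihilated by $s(x,y)$ for a large set of pairs. Consequently, for generic $x,y$, we have $J_x\neq J_y$ and $s(x,y)|_F\neq0$. Since $s(x,y)$ annihilates both $J_x$ and $J_y$, it follows that
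\[
m=1,\qquad k=0,\qquad J_x+J_y=F\cap\ker s(x,y).
\]
It also follows that the points $J_x$ of the projective plane $\bP(F)$, for $x$ in a large set, cannot lie on a line. In particular they span $F$, and \eqref{e:h} shows that $dh_{(a,b)}$ vanishes on $F$. As $a,b$ are generic, $f$ is geodesic.

Near a generic point, $J_x$ is the common kernel in $F$ of $s(x,y_1)$ and $s(x,y_2)$, for suitable fixed $y_1,y_2$. This defines an analytic map $\nu:D\to\bP(F)$ on a convex open set $D\subseteq\Omega$, and $s(x,y)$ annihilates $\nu(x)$ for all $x,y\in D$. If $z\in D$ lies on the geodesic through generic points $x,y\in D$ then, by (G1), $s(x,y)$ annihilates $\nu(z)$. By continuity $\nu$ takes every geodesic into a line.

The map $\nu$ is not constant. If its derivative had rank at most one everywhere then, near a point of rank one, an open set would be mapped into the image of a geodesic transverse to the fibres, and so into a line. This has been excluded. Thus $\nu$ is somewhere a local diffeomorphism. Beltrami's theorem and (G2) now give $k=3$, a contradiction.
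\end{proof}

\section{Flexible Circuits}\label{sec:circuits}

Throughout this section $k\leq2$.

\subsection{Grounded Frameworks}
A \textit{grounded graph} is a pair $(G,Z)$ with $Z\subseteq V$. At each \textit{grounded} vertex $v\in Z$ we allow only velocities $X_v(p_v)$ with $X_v\in\fk$. By Lemma \ref{l:killing}(ii), $X_v$ serves as a coordinate for this velocity, and we obtain an analytic rigidity matrix with $2|V\setminus Z|+k|Z|$ columns. For $k=0$ a grounded vertex is pinned, while for $k=2$ grounding has no effect.

A grounded graph is a \textit{circuit} if it has no isolated vertices and its rows are minimally dependent for generic $p$. A set $S\subseteq V$ with $|S|\geq2$ is a \textit{body} if, for generic $p$, every flex agrees on $S$ with a member of $\fk$. This is a condition on ranks, so it is enough that it holds for a large set of $p$. We call $(G,Z)$ \textit{rigid} if $V$ is a body, and \textit{flexible} otherwise.

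\begin{thm}\label{t:circuits}
Every circuit other than $(K_5,\emptyset)$ is rigid.
\end{thm}

The proof occupies the rest of the section. Suppose that the theorem fails, and let $n$ be the least number of vertices in a counterexample. The specialisation in the next proof is modelled on that used for the extension move in \cite[Section 5]{NOP}.

\begin{lem}\label{l:regular}
Let $(G,Z)$ be any counterexample with $n$ vertices. Then it has no body. Moreover $k=0$, $Z=\emptyset$ and $G$ is $4$-regular.
\end{lem}

\begin{proof}
Suppose that $S$ is a maximal body, so that $S\neq V$. A vertex with two neighbours in $S$ has its velocity determined by them, and so belongs to $S$. Hence contracting $S$ to a vertex $v_*$ gives a simple graph $G/S$, whose edges correspond to the edges of $G$ not inside $S$. We ground $v_*$ and the vertices of $Z\setminus S$.

Let $R(p)$ be the matrix formed by the rows of these edges, acting on the allowed velocities which agree on $S$ with a single $X\in\fk$. Here $X$ accounts for $k$ columns. The rows of the edges inside $S$ vanish on such velocities. The dependency of $G$, all of whose coefficients are nonzero, therefore gives a dependency of the rows of $R(p)$. These rows are thus dependent for generic $p$, and hence for all $p$.

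When the points of $S$ coincide, $R(p)$ is the rigidity matrix of $G/S$. So $G/S$ contains a circuit $C$. Since proper subgraphs of $G$ are independent, $C$ contains $v_*$. It has a grounded vertex and fewer than $n$ vertices, and so it is rigid. The submatrix of $R(p)$ given by the rows and columns of $C$ thus has nullity $k$ at some special position, and nullity at most $k$ for generic $p$. Its kernel then consists of the velocities given by $\fk$. This makes $S\cup(V(C)\setminus\{v_*\})$ a larger body. We conclude that there is no body.

Let $v$ be an ungrounded vertex. Its degree is at least $3$, because any two of the covectors $\alpha(p_v,p_w)$ are independent. Suppose that its degree is $3$. Any flex of $G-v$ extends over two of the edges at $v$, and then over the third because $G$ is a circuit. This holds for generic $p_v$, so $N(v)$ is a body by Proposition \ref{p:three}. Hence ungrounded vertices have degree at least $4$.

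If $k=2$ we may take $Z=\emptyset$. If $k\leq1$ then grounded vertices have degree at least $k+1$, since for $k=1$ the covector $\alpha(p_v,p_w)$ does not annihilate $\fk(p_v)$. The rank is $|E|-1$ and the nullity is at least $k+1$. Therefore
\[
4|V\setminus Z|+(k+1)|Z|\leq2|E|\leq4|V\setminus Z|+2k|Z|-2k.
\]
This is impossible for $k=1,2$. For $k=0$ it forces $Z=\emptyset$ and all degrees to equal $4$.
\end{proof}

From now on $k=0$ and $G$ is a counterexample with $n$ vertices. It is connected and $4$-regular, with $n\geq6$, and its generic flex space is one-dimensional. A rigid ungrounded circuit $(V',E')$ has $|E'|=2|V'|+1$, so every circuit in a $(2,0)$-sparse graph is flexible. Lemma \ref{l:regular} therefore has the following consequence.
\begin{enumerate}
\item[$(*)$] \textit{A $(2,0)$-sparse graph with no $K_5$ and at most $n$ vertices is independent, unless it is $4$-regular with $n$ vertices.}
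\end{enumerate}

\subsection{Vertices of Degree Four}
Let $v$ have neighbours $a_1,\dots,a_4$, and abbreviate $r_{a_ia_j}$ to $r_{ij}$ and $\alpha(p_{a_i},p_{a_j})$ to $\alpha_{ij}$. The first lemma is a form of Whiteley's vertex splitting \cite{Whi}; compare \cite{NOP2}.

\begin{lem}\label{l:split}
An edge of $G$ which lies in exactly one triangle is blocked.
\end{lem}

\begin{proof}
Let the edge be $va_1$, with $a_1a_2\in E$. Fix generic positions for $G-v$, choose $\eta$ with $\alpha_{12}\eta\neq0$, and let $p_v$ approach $p_{a_1}$ across $\eta$ through generic positions. Each position gives a flex of $G-v$ of unit norm which extends to $v$. Let $u$ be a limit point of these flexes. As $r_{12}(u)=0$ we have $c=0$ in Lemma \ref{l:collision}, and so $u$ is a nonzero flex of $G/va_1$. This graph is $(2,0)$-tight by Lemma \ref{l:contract}, and so it is dependent. By $(*)$ it contains $K_5$, and $va_1$ is blocked.
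\end{proof}

For each $i$ there is a relation $\sum_{j\neq i}\omega_{ij}\alpha_{ij}=0$, whose coefficients are the signed $2$ by $2$ minors of the three covectors. Put
\[
\ell_i=\sum_{j\neq i}\omega_{ij}r_{ij}.
\]

Let $w\neq v$ be a vertex not adjacent to $v$ and fix generic positions for $H=G-v-w$. This graph is independent, with $2n-8$ edges, so its flex space $U$ has dimension $4$. Let $A(x)\subseteq U$ consist of the flexes which extend over the edges at $v$ when $p_v=x$. Define $B(y)$ similarly for $p_w=y$. For generic $x,y$ these are copies of the flex spaces of $G-w$ and $G-v$, and their intersection is a copy of the flex space of $G$. So $A(x)$ and $B(y)$ are lines in the projective $3$-space $\bP(U)$ which meet in one point.

\begin{lem}\label{l:lines}
Let $va_1$ lie in no triangle and let $w\neq v$ be a neighbour of $a_1$, belonging to the blocking $K_4$ if $va_1$ is blocked.
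\begin{enumerate}
\item[(i)] The kernel of $\ell_1$ in $\bP(U)$ is a plane. It is spanned by the generic lines $A(x)$ and it contains the generic lines $B(y)$.
\item[(ii)] Either $N(w)=N(v)$ or $a_1w$ lies in a $2$-edge-cut.
\end{enumerate}
\end{lem}

\begin{proof}
For generic $x,x',y,y'$ we have
\begin{equation}\label{e:moving}
A(x')\cap B(y)\neq A(x)\cap B(y)\neq A(x)\cap B(y').
\end{equation}
Indeed, if the first inequality failed on a large set of configurations then the flex of $G$ would extend from $N(v)$ to a large set of points $x'$. By Proposition \ref{p:three} it would vanish on $N(v)$, making $N(v)$ a body. The second inequality is similar.

The graph $G/va_1-w$ is $H$ together with three new edges at $a_1$. It is independent, by Lemma \ref{l:contract} and $(*)$. So the map $\sigma=(r_{12},r_{13},r_{14}):U\to\bR^3$ is onto. The map $\beta=(\alpha_{12},\alpha_{13},\alpha_{14}):T_{p_{a_1}}\M\to\bR^3$ is injective. Hence the spaces
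\[
A_\eta=\sigma^{-1}(\bR\,\beta(\eta)),\qquad\eta\neq0,
\]
form the pencil of lines through the point $\ker\sigma$ in the plane $\Pi=\sigma^{-1}(\operatorname{im}\beta)$. This plane is the kernel of $\ell_1$. By Lemma \ref{l:collision} and the compactness of the Grassmannian, each $A_\eta$ is a limit of generic lines $A(x)$.

A generic line $B(y)$ therefore meets every line of the pencil, and so it passes through $\ker\sigma$ or lies in $\Pi$. One of these alternatives holds on a large set. For generic $y,y'$ in this set the lines $B(y)$ and $B(y')$ span a plane $\Pi'$. By \eqref{e:moving} a generic $A(x)$ meets them in distinct points, and so lies in $\Pi'$. The pencil then lies in $\Pi'$, whence $\Pi'=\Pi$. Again by \eqref{e:moving}, two generic lines $A(x),A(x')$ are distinct, and every generic $B(y)$ lies in their plane. This proves (i).

Being coplanar, $A(x)$ and $A(x')$ meet. This says that the generic framework of $G_{w\to v}$, with $p_v=x$ and $p_{v'}=x'$, has a nonzero flex. As this graph has $2n$ edges it is dependent. Part (ii) now follows from $(*)$ and Lemma \ref{l:clone}.
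\end{proof}

By Proposition \ref{p:twographs}, $G$ is $K_{4,4}$ or the octahedron. The next two lemmas therefore complete the proof of Theorem \ref{t:circuits}.

\subsection{Two Exceptional Graphs}

\begin{lem}
$G$ is not $K_{4,4}$.
\end{lem}

\begin{proof}
Suppose that $G$ has parts $\{a_1,\dots,a_4\}$ and $\{v,w_1,w_2,w_3\}$, and let $U_j$ be the flex space of $G-v-w_j$. Lemma \ref{l:lines}(i) applies to each edge $va_i$ and each $w_j$. It shows that $\ell_1,\dots,\ell_4$ are nonzero multiples of one another on $U_j$, and that they annihilate the flexes of $G-v$. So we can write
\[
\ell_i=\mu_{i1}+\mu_{i2}+\mu_{i3},
\]
where $\mu_{ij}$ is a combination of the four rows at $w_j$. Like $\ell_i$, the functional $\mu_{ij}$ does not involve the velocity of $w_j$, and it agrees with $\ell_i$ on $U_j$. If $\ell_i=c\,\ell_1$ on $U_j$ then $\mu_{ij}-c\,\mu_{1j}$ lies in the row space of $G-v-w_j$. It is therefore zero, because $G-v$ is independent. Thus the four functionals $\ell_i$ lie in the span of $\mu_{11},\mu_{12},\mu_{13}$, and they satisfy a nontrivial relation $\sum c_i\ell_i=0$.

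By $(*)$ the graph $K_4$ is independent. Hence the system
\[
c_i\omega_{ij}+c_j\omega_{ji}=0,\qquad1\leq i<j\leq4,
\]
has a nonzero solution for generic positions, and so for all positions. Put $p_{a_i}=o+\epsilon z_i$, with no three of the $z_i\in\bR^2$ collinear, and let $(\gamma_i)$ be an affine dependency of the $z_i$. Then $\gamma_i\neq0$ and $\sum_j\gamma_j(z_i-z_j)=0$. By \eqref{e:alpha}, $\epsilon^{-2}\omega_{ij}\to\kappa_i\gamma_j$ as $\epsilon\to0$, for some $\kappa_i\neq0$. In the variables $e_i=c_i\kappa_i/\gamma_i$ the limiting system is $e_i+e_j=0$ for all $i<j$. This has only the zero solution, a contradiction.
\end{proof}

\begin{lem}
$G$ is not the octahedron.
\end{lem}

\begin{proof}
Suppose that it is. We use the notation of Section \ref{ss:susp} and regard the functionals $s(x,y)$ as points of the projective $3$-space $\bP(U_{ab}^*)$. For generic $x,y,z,z'$ the following statements hold.
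\begin{enumerate}
\item[(1)] The points $s(x,\cdot)$, over any large set, do not lie in a plane.
\item[(2)] The points $s(x,y),s(x,z),s(y,z)$ are the vertices of a triangle $\Delta$.
\item[(3)] The lines $s(x,z)s(y,z)$ and $s(x,z')s(y,z')$ meet.
\end{enumerate}
Here (1) is Proposition \ref{p:three}, and (2) holds because the suspension of $K_3$ is independent, by $(*)$. Statement (3) holds because $G$ is the suspension of a $4$-cycle.

Note that if two generic lines of a family meet, and no large subfamily is coplanar, then the generic lines have a unique common point. Indeed, a line which meets two distinct intersecting lines and is not in their plane passes through their intersection. By (1) and (3) there is thus a point $\lambda(x,y)=\lambda(y,x)$ such that
\begin{equation}\label{e:lambda}
\lambda(x,y)\wedge s(x,z)\wedge s(y,z)=0
\end{equation}
for generic $z$, and by continuity for all $z\in\Omega$. This point lies on the side of $\Delta$ opposite $s(x,y)$, and by (1) it is not a vertex. Let $L(x,y)$ be the line joining it to $s(x,y)$. Then $L(x,y)$, $L(x,z)$ and $L(y,z)$ are cevians of $\Delta$, and in particular they meet pairwise. By (1), for fixed $x$ the generic lines $L(x,y)$ have a unique common point $P(x)$.

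The feet of the three cevians are collinear. For they lie in the span of $s(x,z'),s(y,z'),s(z,z')$, so if they spanned a plane then it would contain $s(x,z')$ for generic $z'$, contrary to (1). By the theorems of Menelaus and Ceva, cevians with collinear feet are not concurrent. Hence $P(x)\neq P(y)$, and $L(x,y)$ is the line $P(x)P(y)$.

We claim that $f$ is geodesic. Put $z=x+\epsilon t$ in \eqref{e:lambda}, divide by $\epsilon^2$ and use Lemma \ref{l:second}(i). The functional $q_x(\cdot)(t,t)$ is seen to lie in $L(x,y)$ for generic $y$, and so to be a multiple of $P(x)$. By Lemma \ref{l:second}(ii), the derivatives of $\Gamma(x,a,b)$ along the flexes of the path $a,x,b$ form a space of dimension at most one. A nonzero flex which moves only $a$ changes $\alpha(x,a)$ and fixes $\alpha(x,b)$. It gives a nonzero derivative whose second diagonal entry is zero. Similarly there is a nonzero derivative whose first diagonal entry is zero. So all the derivatives have zero diagonal. Every flex of the edge $xa$ extends to the path, and so $dh_{(x,a)}$ vanishes on $\ker df_{(x,a)}$. This proves the claim.

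Now let $x,y,x',y'$ be generic points of four small open sets, chosen so that the geodesic segments $xy$ and $x'y'$ lie in $\Omega$ and cross transversally at an interior point $z$. By (G1) and \eqref{e:lambda}, $s(x,z)$ lies on $L(x,y)$. The map $(x,y,x',y')\mapsto(x,z)$ is a submersion, so the pair $(x,z)$ is generic. Hence $L(x,z)$ is the line through the distinct points $P(x)$ and $s(x,z)$, and it equals $L(x,y)$. Thus $P(z)$ lies on $L(x,y)$, and in the same way it lies on $L'=L(x',y')$.

Fix $x'$ and $y'$. As $y$ varies the lines $L(x,y)$ pass through $P(x)$, meet $L'$ and are not coplanar. So $P(x)\in L'$, and similarly $P(y)\in L'$. But then $L(x,y)=L'$ for a large set of pairs, contrary to (1).
\end{proof}

\section{Combinatorial Characterisations}\label{sec:char}

\subsection{Analytic Surfaces}

\begin{thm}\label{t:kernel}
Let $f$ be a distance kernel of type $k$ on a connected analytic surface. A simple graph is independent if and only if it is $(2,k)$-sparse and, in the case that $K_5$ is dependent, contains no $K_5$.
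\end{thm}

Since $K_5$ is not $(2,1)$-sparse, the last condition matters only when $k=0$.

\begin{proof}
By Lemma \ref{l:killing}(ii) a generic framework with at least two vertices has $k$ independent flexes coming from $\fk$. Applying this to subgraphs gives the necessity.

Let $G$ satisfy the conditions. If $k=3$ then choose coordinates in which $g_o$ is the identity and put $p_v=o+\epsilon z_v$, where $(G,z)$ is generic in $\bR^2$. By \eqref{e:alpha} the rigidity matrix, divided by $\epsilon$, converges to that of $(G,z)$. So $G$ is independent by Theorem \ref{t:laman}.

If $k\leq2$ and $G$ is dependent then it contains an ungrounded circuit $(V',E')$, which is not $K_5$. This circuit is rigid by Theorem \ref{t:circuits}. Thus $|E'|-1=2|V'|-k$, contrary to sparsity.
\end{proof}

\begin{rem}{\rm
The theorem applies to every connected analytic surface in $\bR^d$, and to geodesic bars in a small convex disc of any analytic Riemannian surface. For type $0$ the status of $K_5$ is decided by a single $10$ by $10$ determinant. The graph is dependent for every surface in $\bR^3$, while by \cite{CGJN} it is independent for some surfaces in $\bR^4$. We do not classify the kernels for which it is dependent.}
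\end{rem}

\subsection{Smooth Surfaces}
Here smooth means $C^\infty$. We need the following special case of a theorem of Malgrange \cite[Chapter VI, Proposition 3.11]{Mal}.
\begin{enumerate}
\item[(M)] A smooth function $\psi$ on an open disc which satisfies $P(x,y,\psi(x,y))=0$, for a nonzero polynomial $P$, is analytic.
\end{enumerate}

\begin{lem}\label{l:model}
For each connected smooth surface $\M\subseteq\bR^3$ there is a connected analytic surface $\M'\subseteq\bR^3$ of the same type such that every polynomial vector field tangent to $\M$ is tangent to $\M'$.
\end{lem}

\begin{proof}
We may assume that $\M$ is not analytic, so that by (M) it lies in no algebraic surface. Let $\V$ be the set of polynomial vector fields tangent to $\M$. It suffices to find $\M'$ tangent to all of $\V$, with every infinitesimal rigid motion tangent to $\M'$ belonging to $\V$.

We first claim that if a polynomial field $W$ is tangent to $\M$ off the zero set of a nonzero polynomial $P$, then $W\in\V$. Permuting coordinates, write $\M$ locally as a graph $z=\zeta(x,y)$ over a disc, and let $\psi=\langle W,(-\zeta_x,-\zeta_y,1)\rangle$ along the graph. On this chart we may discard repeated factors of $P$ and, by continuity, the factors not involving $z$. If no factors remain then $\psi=0$. Otherwise, on the open set where $\psi\neq0$ we have $P(x,y,\zeta)=0$, and differentiation gives $\psi P_z=\langle W,\nabla P\rangle$. Let $Q(x,y,t)$ be the resultant in $z$ of $P$ and $tP_z-\langle W,\nabla P\rangle$. It is nonzero since $P$ and $P_z$ are coprime. Then $\psi\,Q(x,y,\psi)=0$ on the whole disc, and $\psi$ is analytic by (M). Since $\M$ is connected and $W$ is tangent on a nonempty open subset, the claim follows.

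Suppose that $W_1\times W_2\neq0$ for some $W_1,W_2\in\V$. Write $W_1\times W_2=P\nu$, where the polynomial field $\nu$ has coprime components. The zero set of $\nu$ has dimension at most one. For each constant vector $e$ we have
\[
P\,\nu\times e=\langle W_1,e\rangle W_2-\langle W_2,e\rangle W_1,
\]
so $\nu\times e\in\V$ by the claim. Where $\nu\neq0$, therefore, $\M$ has normal $\nu$ and is analytic, being parametrised by the flows of two polynomial fields. Take a chart over a disc on which $\M$ is not analytic. The zeros of $\nu$ project into an algebraic curve, whose complement in the disc has finitely many components. Over each of these lies a connected analytic piece of $\M$. If all the pieces lay in algebraic surfaces then so would the whole chart, contrary to (M). Let $\M'$ be a piece which does not. If an infinitesimal rigid motion $X$ is tangent to $\M'$ then the polynomial $\langle X,\nu\rangle$ vanishes on $\M'$, and so identically. Thus $X$ is tangent to $\M$ where $\nu\neq0$, and $X\in\V$.

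Suppose next that all members of $\V$ are parallel to a single nonzero $W\in\V$. On some open subset of $\bR^3$ choose analytic coordinates $(y_1,y_2,y_3)\in\bR^2\times I$, with $I$ an interval, in which $W=\partial/\partial y_3$. For any polynomial $\gamma$ the surface $\M'=\{y_2=\gamma(y_1)\}$ is tangent to all of $\V$. Prescribing $\gamma$ and $\gamma'$ at a value of $y_1$ imposes linear conditions on the infinitesimal rigid motions tangent to $\M'$. Any such motion which is not everywhere parallel to $W$ can be excluded by a suitable prescription at a new value of $y_1$. After at most six prescriptions only motions $X$ parallel to $W$ remain. These satisfy $|W|^2X=\langle X,W\rangle W$, and so they lie in $\V$ by the claim.

Finally, if $\V=\{0\}$ then let $\M'$ be an ellipsoid with three distinct axes.
\end{proof}

We can now prove the main result. Recall that a framework on $\M$ is \textit{regular} if the rank of its rigidity matrix is locally maximal, and \textit{completely regular} if this holds for every subgraph. Independent frameworks are completely regular.

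\begin{thm}\label{t:main}
Let $\M$ be a connected smooth surface in $\bR^3$ of type $k$ and let $G$ be a simple graph with at least two vertices. Then $G$ admits an isostatic framework on $\M$ if and only if $G$ is $(2,k)$-tight and contains no $K_5$. If $\M$ is analytic then every regular framework of such a graph is isostatic.
\end{thm}

\begin{proof}
A nonzero tangent infinitesimal rigid motion which vanishes at a point of $\M$ is a rotation about the normal line at that point. If it vanishes at both $p_v$ and $p_w$ then $p_v-p_w$ is normal at both points, and the edge $vw$ imposes no condition on tangent velocities. So, in an independent framework, each subgraph with an edge has a $k$-dimensional space of rigid motion flexes. It follows that the graph is $(2,k)$-sparse, and that the framework is isostatic precisely when the graph is $(2,k)$-tight. Since $K_5$ is dependent in $\bR^3$, the conditions are necessary. It remains to find one independent framework for a graph $G$ which satisfies them.

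Following \cite{NOP}, form the $|E|+|V|$ by $3|V|$ matrix which consists of the rigidity matrix of $(G,p)$ in $\bR^3$ and, for each vertex $v$, a row containing a normal vector $N_v$ at $p_v$. The framework is independent on $\M$ if and only if these rows are independent. Suppose that this never happens, and consider a minor of order $|E|+|V|$. It is polynomial in the points and linear in each normal. When the data at the other vertices are fixed it has the form $\langle W(p_v),N_v\rangle$, for a polynomial field $W$. Its vanishing for all $p_v\in\M$ says that $W$ is tangent to $\M$. Hence it also vanishes for all points and normals of the surface $\M'$ of Lemma \ref{l:model}. Moving the vertices to $\M'$ one at a time, we see that $G$ is dependent on $\M'$. This contradicts Theorem \ref{t:kernel}.

If $\M$ is analytic then a locally maximal rank is globally maximal, and this gives the last assertion.
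\end{proof}

The conjecture in \cite{NOP} concerns \textit{continuous rigidity}, meaning that every length-preserving motion on $\M$ initially consists of congruent frameworks. In those terms, and with the unavoidable exclusion of $K_5$, the answer is as follows.

\begin{cor}\label{c:continuous}
Let $\M$ be a connected analytic surface in $\bR^3$ of type $k$ and let $G$ be a simple graph with $n\geq6$ vertices. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every completely regular framework $(G,p)$ on $\M$ is continuously rigid.
\item[(ii)] $G$ has a spanning $(2,k)$-tight subgraph containing no $K_5$.
\end{enumerate}
\end{cor}

\begin{proof}
If (ii) holds then the spanning subframework is isostatic. Near $p$ its solution space is a $k$-dimensional manifold, which must coincide with the $k$-dimensional local orbit of the tangent rigid motions. This gives (i).

Statement (ii) holds for $K_n$, as one sees by adding vertices of degree two to the octahedron, $K_5\setminus e$, $K_4$ or $K_2$, for $k=0,1,2,3$ respectively. If it fails for $G$ then, by Theorem \ref{t:kernel}, the generic rank of $G$ is less than that of $K_n$. Near a generic $p$ the solution space of $G$ is then a manifold of larger dimension than that of $K_n$, and (i) fails.
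\end{proof}

\begin{cor}
On an ellipsoid with three distinct axes a generic framework is independent if and only if its graph is $(2,0)$-sparse and contains no $K_5$. In particular every connected $4$-regular simple graph other than $K_5$ is generically isostatic on it.
\end{cor}

\begin{rem}{\rm
For a surface defined by an irreducible real polynomial, each two-dimensional piece of the smooth locus is Zariski dense. The generic rank is therefore the same however the vertices are distributed among the sheets. Thus the characterisation also holds for generic frameworks on every irreducible real algebraic surface, such as a hyperboloid of two sheets.}
\end{rem}

\begin{rem}{\rm
The last assertion of Theorem \ref{t:main} needs both analyticity and connectedness. A smooth surface of type $0$ may have a flat patch, on which $K_4$ is dependent. Also, if the two parts of the $(2,3)$-tight graph $K_{3,3}$ lie on disjoint discs in two perpendicular planes, then the squared lengths have the form $D_{ij}=X_i+Y_j-2s_it_j$. The $2$ by $2$ matrix with entries $D_{ij}-D_{i1}-D_{1j}+D_{11}$, for $i,j=2,3$, is singular, and so the framework is always dependent. Unions of surfaces, including the concentric families treated in \cite{NOP}, are not covered by our results.}
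\end{rem}

\end{document}
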